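\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bK}{\mathbf K}
\newcommand{\tH}{\widetilde H}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\nn}{\mathsf n}
\DeclareMathOperator{\Exp}{Exp}
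\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Hecke ring of $(GL_{2n}(q),Sp_{2n}(q))$:\\ generators, blocks and a Macdonald interpolation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit generators over $\Z[1/q]$ are given for the Hecke ring of the Gelfand pair $(GL_{2n}(q),Sp_{2n}(q))$, $q$ odd.
This ring and the center of the group ring of $GL_n(q)$ are shown to be the specializations $T=q^2$ and $T=q$ of a single ring over $\Z[1/q][T^{\pm1}]$, built from Macdonald polynomials.
The blocks of the Hecke ring are classified, and a question of Jimmy He is answered.
\end{abstract}

\section{\textbf{Introduction.}}

Let $K$ be a subgroup of a finite group $G$. The \emph{Hecke ring} of $(G,K)$ consists of the $G$-invariant integer matrices whose rows and columns are indexed by $G/K$. Equivalently, it is the ring of integer valued $K$-bi-invariant functions on $G$, with convolution divided by $|K|$. The center of $\Z[G]$ is the Hecke ring of $(G\times G,G)$.

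Farahat and Higman \cite{FH} proved that the center of $\Z[S_n]$ is generated by the sums of permutations with a given number of cycles, and they used this to determine the blocks of $S_n$. Aker and Can \cite{AC} extended the generation theorem to the pair $(S_{2n},B_n)$; see also \cite{Tout}. They deduced that this Hecke ring is exhausted by symmetric functions of Jucys--Murphy elements, and they asked for a ring with a parameter that specializes to both cases. For the bases of classes and double cosets, such a ring is the Jack deformation of Goulden and Jackson \cite{GJ}. Its structure constants are polynomials in the Jack parameter \cite{DF} with integer coefficients \cite{BD,Moz}. Their positivity, the Matchings-Jack conjecture, is open.

These two pairs are the Weyl group versions of
$$
(GL_n(q)\times GL_n(q),\,GL_n(q))\qquad\text{and}\qquad (GL_{2n}(q),\,Sp_{2n}(q)),
$$
about which much less is known. For the first pair, M\'eliot \cite{Meliot} and Kannan and Ryba \cite{KR} showed that the structure constants depend polynomially on $q^n$, and Wan and Wang \cite{WW} showed that the top ones do not depend on $n$. For the second pair, Bannai, Kawanaka and Song \cite{BKS} computed the spherical functions, and He \cite{He} recast their result as a characteristic map. We know of no earlier stability, generation or block theorem for the second pair.

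In this paper we develop the whole theory over finite fields, with a free parameter $T$. We construct a ring $\mc A_n$ over $\Z[1/q][T^{\pm1}]$, with a basis indexed by the conjugacy classes of $GL_n(q)$, which gives the two Hecke rings at $T=q$ and $T=q^2$ (Theorem \ref{T:interp}). This is the finite field counterpart of the theorems of \cite{DF} and \cite{BD}. All the $\mc A_n$ are quotients of one polynomial ring, for which we give two sets of free generators. The first consists of analogs of symmetric functions in Jucys--Murphy elements (Theorem \ref{T:JM}). The second consists of explicit sums of double cosets (Theorem \ref{T:gens}). It includes the sum of all unipotent double cosets with a given number of Jordan blocks, which corresponds to a generator of Aker and Can.

There are two applications. First, we find the indecomposable summands of the modular permutation module on symplectic forms (Theorem \ref{T:blocks}). They are separated by cores and, when the relevant multiplicative order of $q$ is even, by one further integer, which blocks of $GL_{2n}(q)$ do not detect. Second, He \cite[\S1.2]{He} asked what the product of symmetric functions means under his characteristic map. We show that it is a product defined by Schur complements, conjugated by the sum of the unipotent double cosets (Theorem \ref{T:top}).

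The proofs rest on an identity of Garsia, Haiman and Tesler \cite{GHT} and on Mellit's integrality theorem \cite{Mellit}. The former was used in \cite{GHT} to write Macdonald polynomials in terms of contents, and in \cite{BDD} to deform the basis of Ivanov and Kerov \cite{IK}. Macdonald polynomials are naturally attached to \emph{characters} of finite fields, whereas the integral structure is attached to \emph{irreducible polynomials}. The Fourier transform between the two is not unimodular. Our key step, Proposition \ref{P:descent}, shows that the operators we need are nevertheless integral. It exploits a cancellation of factors $q^r-1$ familiar from the point counts of \cite{HLR}.

We do not prove positivity for general $T$, and we do not settle the Matchings-Jack conjecture; see Remark \ref{R:pos}.

Section 2 collects what we need about symmetric functions, and Section 3 introduces the invariants of the two pairs. The results are stated in Section 4 and proved in Section 5. Section 6 contains examples.

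\section{\textbf{Notation and Preliminaries for Symmetric Functions.}}

\subsection{Partitions and plethysm.}

We follow \cite{Mac}, but write $\nn(\lambda)=\sum(i-1)\lambda_i$, and we call Macdonald's two parameters $T$ and $t$. The box of $\lambda$ in row $i$ and column $j$ has \emph{content} $c(\square)=T^{j-1}t^{i-1}$. Put
$$
B_\lambda(T,t)=\sum_{\square\in\lambda}c(\square),\qquad
\nabla_\lambda=\prod_{\square\in\lambda}(-c(\square)),\qquad M=(1-T)(1-t).
$$
Square brackets denote plethystic substitution, with $p_k[T]=T^k$, $p_k[t]=t^k$ and $p_k[-X]=-p_k[X]$. We put $\Exp[A]=\exp\sum_k p_k[A]/k$. Numerical values of $T$ and $t$ are inserted only after all brackets have been expanded. A symmetric function in one or several alphabets is \emph{integral} if its Schur coefficients lie in $\Z[T^{\pm1},t^{\pm1}]$.

\subsection{Hall--Littlewood polynomials.}

Let $\tP_\lambda=T^{-\nn(\lambda)}P_\lambda(X;T^{-1})$, and let $(\tQ_\lambda)$ be the dual basis for the Hall inner product. Both are bases of the ring of symmetric functions over $\Z[T^{\pm1}]$. Put
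$$
\mathsf a_\lambda(T)=T^{|\lambda|+2\nn(\lambda)}\prod_{i\ge1}\prod_{j=1}^{m_i(\lambda)}(1-T^{-j}),
\qquad \epsilon_k=(-1)^kT^{\binom k2}.
$$
For $|\lambda|=k$, the results of \cite[III.2--III.4]{Mac} give
\begin{equation}\label{E:HL}
\mathsf a_\lambda\tP_\lambda[X]=\tQ_\lambda[(T-1)X],\qquad \tQ_\lambda[1]=1,\qquad \tQ_\lambda[-1]=\epsilon_k\,\delta_{\lambda,(1^k)} .
\end{equation}
The dual of the Pieri rule \cite[III (3.2)]{Mac} reads
\begin{equation}\label{E:pieri}
\tQ_\lambda[X-1]=\sum_{\rho}(-1)^{|\lambda|-|\rho|}\,T^{\nn(\lambda)-\nn(\rho)}
\prod_{i\ge1}\qbin{\lambda'_i-\lambda'_{i+1}}{\rho'_i-\lambda'_{i+1}}\ \tQ_\rho[X].
\end{equation}
Here $\lambda/\rho$ runs over vertical strips, and the Gaussian binomial coefficients are taken at $T^{-1}$.

\subsection{Macdonald polynomials.}

The modified Macdonald polynomial
$\tH_\lambda[X;T,t]=t^{\nn(\lambda)}J_\lambda[X/(1-t^{-1});T,t^{-1}]$
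is integral. It satisfies (see \cite{GHT})
\begin{equation}\label{E:Hfacts}
\tH_\lambda[1-z]=\prod_{\square\in\lambda}(1-zc(\square)),\quad \tH_\lambda[-1]=\nabla_\lambda,\quad
\tH_\lambda[-X;T^{-1},t^{-1}]=\nabla_\lambda^{-1}\tH_\lambda[X].
\end{equation}
Define the operator $\nabla$ by $\nabla\tH_\lambda=\nabla_\lambda\tH_\lambda$. It differs from the usual one by the sign $(-1)^{|\lambda|}$. With $a$ and $l$ denoting arm and leg lengths, put
$$
\Omega(X_1,\dots,X_k)=\sum_\lambda\frac{\tH_\lambda[X_1]\cdots\tH_\lambda[X_k]}{\prod_{\square\in\lambda}(T^{a}-t^{l+1})(T^{a+1}-t^{l})}.
$$
The Cauchy identity says that $\Omega(X,Y)=\Exp[-XY/M]$. We quote two deeper results. The first is Theorem I.1 of \cite{GHT}, in generating function form and with our signs.

\begin{Theorem}[Garsia, Haiman, Tesler]\label{T:GHT}
For every partition $\lambda$,
$$\nabla\bigl(\Exp[-X/M]\,\tH_\lambda[X+1]\bigr)=\Exp[X/M-XB_\lambda].$$
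\end{Theorem}

\begin{Theorem}[Mellit \cite{Mellit}]\label{T:Mellit}
We have $\Omega(X_1,X_2,X_3)=\Exp[\mathbb H/M]$, where $\mathbb H=\sum_{m\ge1}\mathbb H_m$ and $\mathbb H_m$ is integral of degree $m$ in each alphabet.
\end{Theorem}

\subsection{Admissible operators.}

We consider continuous operators on the completion, with respect to degree, of the ring of symmetric functions in $X$ over $\Q(T,t)$.

\begin{Definition}
An operator $\mc O$ is \emph{admissible} if
\begin{equation}\label{E:adm}
\mc O\,\Exp\Bigl[\frac{XY}{1-t}\Bigr]=\Exp\Bigl[\frac{\mathbb G(X,Y)}{1-t}\Bigr],
\end{equation}
where $\mathbb G=\sum_{i\ge j\ge1}\mathbb G_{ij}$ and $\mathbb G_{ij}$ is integral of degree $i$ in $X$ and $j$ in $Y$.
\end{Definition}

Compare the coefficients of $p_\rho[Y]$ in (\ref{E:adm}). We see that an admissible operator fixes $1$ and does not lower degrees. Its matrix entries in the power sum basis are Laurent polynomials over $\Q$ divided by products of factors $1-t^r$.

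Let $\mc V$ be the composite operator $\Exp[-X/M]\circ\nabla\circ\Exp[-X/M]$. It equals $\nabla$ plus terms that raise the degree, and Theorem \ref{T:GHT} says that
\begin{equation}\label{E:V}
\mc V\,\tH_\lambda[X+1]=\Exp[-XB_\lambda].
\end{equation}

\begin{Lemma}\label{L:adm}
Both $\mc V$ and $\mc V^{-1}$ are admissible.
\end{Lemma}

\begin{proof}
Put $\mc N^{\pm}(X,Y)=\nabla^{\pm1}\Exp[-XY/M]$. By the Cauchy identity and (\ref{E:Hfacts}), $\mc N^+=\Omega(X,Y,-1)$. Theorem \ref{T:Mellit} gives $\mc N^+=\Exp[\mathbb K^+/M]$, where $\mathbb K^+$ is a sum of integral terms of bidegrees $(m,m)$, $m\ge1$.

Let $\iota$ be the substitution $(X,T,t)\mapsto(-X,T^{-1},t^{-1})$. By (\ref{E:Hfacts}), $\nabla^{-1}=\iota\nabla\iota$. Since $\iota(1/M)=Tt/M$, we get $\mc N^-=\iota\bigl(\mc N^+(X,-TtY)\bigr)$. So $\mc N^-=\Exp[\mathbb K^-/M]$ with $\mathbb K^-$ of the same kind. Therefore
$$
\mc V^{\pm1}\Exp[-XY/M]=\Exp[\mp X/M]\,\mc N^{\pm}(X,Y\pm1)=\Exp[\mathbb G^{\pm}/M],
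$$
where $\mathbb G^\pm=\mathbb K^{\pm}(X,Y\pm1)\mp X$. The case $\lambda=\emptyset$ of (\ref{E:V}) gives $\mc V^{\pm1}1=1$, that is, $\mathbb G^\pm(X,0)=0$.

Now replace $Y$ by $(T-1)Y$. Each homogeneous part of $\mathbb G^{\pm}(X,(T-1)Y)$ is integral and vanishes at $T=1$. Hence it is divisible by $1-T$, and (\ref{E:adm}) follows.
\end{proof}

\section{\textbf{Invariants of the symmetric pairs.}}

Fix a prime power $q$, and put $R=\Z[1/q][T^{\pm1}]$.

\subsection{Types and stable types.}

Let $\Phi$ be the set of monic irreducible polynomials over $\F_q$ with nonzero constant term. Write $d(f)$ for the degree of $f$, and $f_1$ for the polynomial with root $1$. A \emph{type} is a finitely supported function $\mu$ from $\Phi$ to partitions. Its size is $\|\mu\|=\sum d(f)|\mu(f)|$. Types of size $n$ index the conjugacy classes of $GL_n(q)$. A type supported at $f_1$ is \emph{unipotent}.

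We treat two cases, $\theta=1$ and $\theta=2$.
\begin{itemize}
\item For $\theta=1$, let $X_n=GL_n(q)$, acted on by $GL_n(q)\times GL_n(q)$. The type of a pair $(x,y)$ is the type of $x^{-1}y$.
\item For $\theta=2$, let $q$ be odd, and let $X_n$ be the set of symplectic forms on $V=\F_q^{2n}$, acted on by $GL_{2n}(q)$. We view forms as maps $V\to V^*$. Then $x^{-1}y$ is conjugate to $g\oplus g$ for some $g\in GL_n(q)$, and the type of $(x,y)$ is the type of $g$.
\end{itemize}
In both cases the type is a complete invariant of the orbit of $(x,y)$; see \cite{BKS} for $\theta=2$. So the Hecke ring $\mc H^\theta_n$ has a basis consisting of the indicator matrices of the types of size $n$.

Deleting the first column of $\mu(f_1)$ from the type $\mu$ of $(x,y)$ gives its \emph{stable type}. This describes the restriction of $x^{-1}y$ to the image of $x^{-1}y-1$, and its size is $\operatorname{rank}(y-x)/\theta$. Conversely, if $\|\nu\|+\ell(\nu(f_1))\le n$, there is a unique type $\nu(n)$ of size $n$ with stable type $\nu$. It is obtained by adding a column of length $n-\|\nu\|$ to $\nu(f_1)$.

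\subsection{Two families of alphabets.}

Put $\Gamma_r=\F_{q^r}^\times$, and let $I$ be the inverse limit of these groups under the norm maps. Its character group $L$ is the union of the groups $\widehat\Gamma_r$, and $\widehat\Gamma_r=\{\xi\in L:\xi^{q^r}=\xi\}$. Let $\Theta$ be the set of orbits of $\xi\mapsto\xi^q$ on $L$, and let $d(\varphi)$ be the size of the orbit $\varphi$. A \emph{dual type} is a finitely supported function $\kappa$ from $\Theta$ to partitions. Its size is $\sum d(\varphi)|\kappa(\varphi)|$. For $\xi\in\varphi$ we write $\kappa(\xi)=\kappa(\varphi)$.

Take one alphabet $Z_f=(z_{f,1},z_{f,2},\dots)$ for each $f\in\Phi$, with variables of degree $d(f)$. Let $\Lambda_q$ be the tensor product over $R$ of the rings of symmetric functions in the $Z_f$. For a root $a\in\Gamma_r$ of $f$, and for $\xi\in\widehat\Gamma_r$, put
$$
p_r(a)=p_{r/d(f)}[Z_f],\qquad p_r(\xi)=\sum_{a\in\Gamma_r}\xi(a)\,p_r(a).
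$$
Define virtual alphabets $Z_\varphi$ by $p_k[Z_\varphi]=p_{kd(\varphi)}(\xi)$, where $\xi\in\varphi$. By Fourier inversion, $\C(T)\otimes_R\Lambda_q$ is the tensor product of the rings of symmetric functions in the $Z_\varphi$.

Put
$$
\bQ_\mu=\prod_f\tQ_{\mu(f)}[-Z_f;T^{d(f)}],\qquad
\bH_\kappa=\prod_\varphi\tH_{\kappa(\varphi)}[Z_\varphi;T^{d(\varphi)},q^{-d(\varphi)}].
$$
The $\bQ_\mu$ form an $R$-basis of $\Lambda_q$. The $\bH_\kappa$ form a basis over $\C(T)$, because the denominators in the Cauchy identity stay nonzero when $t$ is a negative power of $q$.

\begin{Definition}
For a type $\mu$ of size $n$, let $K_\mu$ be the function on dual types of size $n$ defined by
\begin{equation}\label{E:K}
\epsilon_n\bH_\kappa=\sum_{\|\mu\|=n}K_\mu(\kappa)\,\bQ_\mu .
\end{equation}
Let $\mc A_n$ be the $R$-span of the $K_\mu$. If $\nu(n)$ does not exist, we put $K_{\nu(n)}=0$.
\end{Definition}

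The $K_\mu$ are linearly independent, and they take values in $\C[T^{\pm1}]$. Put $Z_f=0$ for $f\ne f_1$ and $Z_{f_1}=\pm1$, so that $Z_\varphi=\pm1$ for all $\varphi$. Then (\ref{E:HL}) and (\ref{E:Hfacts}) give
\begin{equation}\label{E:U}
K_{\emptyset(n)}=1,\qquad
U_n(\kappa)=\epsilon_n\prod_\varphi\nabla_{\kappa(\varphi)}(T^{d(\varphi)},q^{-d(\varphi)}),
\end{equation}
where $U_n$ is the sum of the $K_\mu$ over unipotent types of size $n$.

\subsection{Spherical functions.}

The \emph{characteristic map} $\ch$ is the linear map sending $K_\mu$ to $\prod_f\tP_{\mu(f)}[Z_f;T^{d(f)}]$. For $T=q^\theta$, it sends the indicator matrix of the type $\mu$ to the same product. Put $\mathsf a_\mu=\prod_f\mathsf a_{\mu(f)}(T^{d(f)})$.

\begin{Theorem}[Green; Bannai, Kawanaka, Song]\label{T:BKS}
Let $T=q^\theta$. Given $x\in X_n$, the number of $y$ such that $(x,y)$ has type $\mu$ is $v_\mu=\mathsf a_{\emptyset(n)}/\mathsf a_\mu$. The ring $\mc H_n^\theta$ is commutative. Its spherical functions $\omega_\kappa$ are indexed by the dual types of size $n$, and $\ch\omega_\kappa$ is a nonzero multiple of
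$$
\prod_\varphi P_{\kappa(\varphi)}\Bigl[\frac{1-T}{1-s}\,Z_\varphi;\,T,s\Bigr]\Big|_{(T,s)\mapsto(T^{d(\varphi)},\,q^{d(\varphi)})}.
$$
\end{Theorem}

For $\theta=1$, see \cite[IV.6]{Mac}. For $\theta=2$, this is \cite[Proposition 2.3.6 and Theorem 6.6.1]{BKS}, restated in \cite[\S2.5]{He}. There the spherical function is a combination of basic functions. Their images under $\ch$ are products of power sums in the $Z_\varphi$, and their normalizing factors produce the substitution shown.

Our partitions are transposed relative to \cite{Mac,He}, so that the trivial character has one row. For $\theta=2$, the function $\omega_\kappa$ belongs to the character $\chi^{2\kappa}$ of $GL_{2n}(q)$, in which every row of $\kappa$ is doubled in length. Conventions that interchange a character with its complex conjugate do not affect our statements.

\begin{Lemma}\label{L:spec}
For $T=q^\theta$ we have $K_\mu(\kappa)=v_\mu\,\omega_\kappa(\mu)$, and
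\begin{equation}\label{E:chomega}
\ch\omega_\kappa=\epsilon_n\,\mathsf a_{\emptyset(n)}^{-1}\,\bH_\kappa[(1-T)Z].
\end{equation}
\end{Lemma}

\begin{proof}
The substitution $Z\mapsto(1-T)Z$ multiplies every $p_r(a)$ and every $p_r(\xi)$ by $1-T^r$. By (\ref{E:HL}),
$$
\mathsf a_{\emptyset(n)}\ch\omega_\kappa=\sum_\mu v_\mu\,\omega_\kappa(\mu)\,\bQ_\mu[(1-T)Z].
$$
By Theorem \ref{T:BKS} and the definition of $\tH_\lambda$, the left side is proportional to $\bH_\kappa[(1-T)Z]$. The coefficient of $\bQ_{\emptyset(n)}$ on the right is $1$, as it is in (\ref{E:K}). Both claims follow.
\end{proof}

\subsection{Jucys--Murphy functions.}\label{S:JM}

For a dual type $\kappa$ of size $n$, let $V_\kappa$ be the $n$-dimensional space with basis $e_{\xi,\square}$, where $\xi\in L$ and $\square\in\kappa(\xi)$. Let $\sigma\in I$ and an operator $J$ act by
$$
\sigma\,e_{\xi,\square}=\xi(\sigma)\,e_{\xi,\square},\qquad
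J\,e_{\xi,\square}=T^{j-1}q^{1-i}\,e_{\xi^q,\square},
$$
where $\square=(i,j)$. Then $J^{-1}\sigma J=\sigma^q$, so $V_\kappa$ is a representation of $I\rtimes\Z$. For $a\in\Gamma_r$, put
$$
\tau_r(a)=\sum_{\xi\in\widehat\Gamma_r}\xi(a)\,B_{\kappa(\xi)}(T^r,q^{-r}).
$$
This is unchanged when $a$ is replaced by $a^q$. If $\sigma$ has image $a$ in $\Gamma_r$, then
\begin{equation}\label{E:trace}
\tr\,(\sigma J^r)^k=\tau_{rk}(a)\qquad(k\ge1).
\end{equation}
Indeed, only the $\xi\in\widehat\Gamma_{rk}$ contribute, and the image of $\sigma^{q^r+\cdots+q^{rk}}$ in $\Gamma_{rk}$ is $a$.

For $f\in\Phi$, choose $\sigma\in I$ whose image in $\Gamma_{d(f)}$ is a root of $f$. Define functions $E_{f,k}$ of $\kappa$ by
$$
\det\bigl(1-z\,\sigma J^{d(f)}\mid V_\kappa\bigr)=\sum_{k\ge0}(-z)^kE_{f,k}(\kappa).
$$
By (\ref{E:trace}), they do not depend on the choice.

\section{\textbf{Main Results.}}

\begin{Theorem}\label{T:interp}
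The module $\mc A_n$ is a ring under pointwise multiplication. In other words,
$$
K_\lambda K_\mu=\sum_\nu c^\nu_{\lambda\mu}(T)\,K_\nu\qquad\text{with}\qquad c^\nu_{\lambda\mu}\in\Z[1/q][T^{\pm1}].
$$
The numbers $c^\nu_{\lambda\mu}(q)$ are the structure constants of the center of $\Z[GL_n(q)]$. For odd $q$, the numbers $c^\nu_{\lambda\mu}(q^2)$ are the structure constants of the Hecke ring of $(GL_{2n}(q),Sp_{2n}(q))$.
\end{Theorem}

\begin{Theorem}\label{T:JM}
The functions $E_{f,k}$ lie in $\mc A_n$. Those with $k\,d(f)\le n$ generate it as an $R$-algebra.
\end{Theorem}

Let $\mc B$ be the ring of all $g\in\Q(T)[u^{\pm1}]$ such that $g(T^n)\in R$ for every $n\ge0$.

\begin{Theorem}\label{T:stable}
There are elements $b^\nu_{\lambda\mu}\in\mc B$ such that, for all $n$,
$$
K_{\lambda(n)}K_{\mu(n)}=\sum_\nu b^\nu_{\lambda\mu}(T^n)\,K_{\nu(n)}.
$$
They vanish if $\|\nu\|>\|\lambda\|+\|\mu\|$, and they lie in $R$ if $\|\nu\|=\|\lambda\|+\|\mu\|$. They are the structure constants of a commutative $\mc B$-algebra $\mc K$, with a basis $\bK_\mu$ indexed by all types.
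\end{Theorem}

We call $\mc K$ the \emph{universal ring}. It is filtered by size. It maps onto $\mc A_n$ by $u\mapsto T^n$ and $\bK_\mu\mapsto K_{\mu(n)}$.

For $A=\sum a_\mu K_\mu\in\mc A_m$, put $A^\uparrow=\sum a_\mu\bK_\mu$. Thus types are reinterpreted as stable types. Let $S_{f,k}$ be the element $K_\mu$ with $\mu$ supported at $f$ and $\mu(f)=(1^k)$; this is a semisimple class. Define
$$
H_{f,k}=(U_m\,S_{f,k})^\uparrow\in\mc K,\qquad m=k\,d(f),
$$
and let $H_{f,k}(n)$ be the image of $H_{f,k}$ in $\mc A_n$.

\begin{Theorem}\label{T:gens}
The universal ring is the polynomial ring over $\mc B$ in the elements $H_{f,k}$, for $f\in\Phi$ and $k\ge1$. The $R$-algebra $\mc A_n$ is generated by the $H_{f,k}(n)$ with $k\,d(f)\le n$.
\end{Theorem}

Setting $T=q^2$ gives the generators announced in the title.

\begin{Corollary}
Let $q$ be odd. The Hecke ring of $(GL_{2n}(q),Sp_{2n}(q))$ is generated over $\Z[1/q]$ by the following matrices, one for each $f\in\Phi$ and $k\ge1$ with $m=k\,d(f)\le n$.

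The entry at $(x,y)$ is zero unless $y-x$ has rank $2m$. In that case, choose a pair $(\alpha,\beta)$ of symplectic forms on $\F_q^{2m}$ whose type is the stable type of $(x,y)$. The entry is the number of symplectic forms $\gamma$ such that $\alpha^{-1}\gamma$ is unipotent and $f(\gamma^{-1}\beta)=0$.
\end{Corollary}

For $f=f_1$, this matrix is the sum of the unipotent double cosets whose partitions have $n-k$ parts.

The top coefficients in Theorem \ref{T:stable} define a product $\circ:\mc A_m\times\mc A_{m'}\to\mc A_{m+m'}$, by the rule that $A^\uparrow B^\uparrow=(A\circ B)^\uparrow$ modulo terms of smaller size.

If a form $\beta$ on a space $D$ is nondegenerate on a subspace $W$, its \emph{Schur complement} $\beta/W$ is the form on $D/W$ obtained by identifying $D/W$ with the $\beta$-orthogonal complement of $W$.

\begin{Theorem}\label{T:top}
The elements $U_m$ are invertible in $\mc A_m$. For $A\in\mc A_m$ and $B\in\mc A_{m'}$,
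\begin{equation}\label{E:He}
\ch(A)\,\ch(B)=\ch\Bigl(U_{m+m'}^{-1}\bigl((U_mA)\circ(U_{m'}B)\bigr)\Bigr).
\end{equation}
For $T=q^2$ with $q$ odd, the product $\circ$ is given on invariant matrices by
\begin{equation}\label{E:schur}
(A\circ B)(\alpha,\beta)=\sum_W A(\alpha|_W,\beta|_W)\;B(\alpha/W,\beta/W),
\end{equation}
where $W$ runs over the $2m$-dimensional subspaces on which both forms are nondegenerate.
\end{Theorem}

This answers the question of He. He also observes that, for lack of such a product, the method of Bergeron and Garsia \cite{BG} for zonal polynomials could not be applied over $\F_q$. It now applies.

\begin{Corollary}
For every odd prime power $q$, the structure constants of the Macdonald polynomials $P_\lambda(X;q^2,q)$ are nonnegative.
\end{Corollary}

\begin{proof}
Regard partitions as dual types supported at the trivial character. By (\ref{E:chomega}), $\ch\omega_\lambda$ is a positive multiple of $P_\lambda(X;q^2,q)$, in an alphabet $X$ independent of $\lambda$. The sign is positive because $\epsilon_{|\lambda|}$ and the constant $J_\lambda/P_\lambda$ both have sign $(-1)^{|\lambda|}$. By (\ref{E:U}), $U_{|\lambda|}$ multiplies $\omega_\lambda$ by a positive number.

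The matrices $\omega_\lambda$ and $\omega_\mu$ are positive semidefinite. So is each summand of (\ref{E:schur}), since it is an entrywise product of pullbacks of these matrices, extended by zero. Hence $\omega_\lambda\circ\omega_\mu$ is a nonnegative combination of spherical functions. Now apply (\ref{E:He}).
\end{proof}

Finally, let $\ell\nmid q$ be a prime, and let $\mathfrak o$ be the ring of integers of a sufficiently large finite extension of $\Q_\ell$. Call $\varphi_0\in\Theta$ \emph{regular} if its members have order prime to $\ell$. Write $\varphi\to\varphi_0$ if the prime-to-$\ell$ parts of the members of $\varphi$ lie in $\varphi_0$. Let $e(\varphi_0)$ be the multiplicative order of $q^{d(\varphi_0)}$ modulo $\ell$.

\begin{Theorem}\label{T:blocks}
Let $q$ be odd. The characters $\chi^{2\kappa}$ and $\chi^{2\tilde\kappa}$ occur in the same indecomposable summand of the permutation module $\mathfrak o[GL_{2n}(q)/Sp_{2n}(q)]$ if and only if the following hold for every regular $\varphi_0$, with $e=e(\varphi_0)$:
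\begin{enumerate}
\item $\sum_{\varphi\to\varphi_0}d(\varphi)|\kappa(\varphi)|=\sum_{\varphi\to\varphi_0}d(\varphi)|\tilde\kappa(\varphi)|$;
\item the partitions $2\kappa(\varphi_0)$ and $2\tilde\kappa(\varphi_0)$ have the same $e$-core;
\item if $e$ is even, then $\kappa(\varphi_0)$ and $\tilde\kappa(\varphi_0)$ have the same number of columns of odd length.
\end{enumerate}
\end{Theorem}

For odd $\ell$, the first two conditions are those of Fong and Srinivasan \cite{FS} for the two characters to lie in one block of $GL_{2n}(q)$.

\begin{Remark}\label{R:pos}
The analog of the Matchings-Jack conjecture would say that $c^\nu_{\lambda\mu}$ is a polynomial in $b=T/q-1$ with nonnegative coefficients. Theorem \ref{T:interp} gives counting interpretations at $b=0$ and $b=q-1$, and Example \ref{X:two} is consistent with such positivity. We leave the general question open.
\end{Remark}

\section{\textbf{Proofs.}}

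\subsection{Passing from characters to irreducible polynomials.}

Let $\mc O$ be admissible. Let $\mc O_\varphi$ be the operator obtained from it by the substitution $(T,t)\mapsto(T^{d(\varphi)},q^{-d(\varphi)})$, acting on symmetric functions in $Z_\varphi$. Each $\mc O_\varphi$ fixes $1$ and does not lower degrees. So $\mc O_q=\bigotimes_\varphi\mc O_\varphi$ is a well defined operator on the completion of $\C(T)\otimes\Lambda_q$.

\begin{Proposition}\label{P:descent}
If $\mc O$ is admissible, then $\mc O_q$ preserves the completion of $\Lambda_q$.
\end{Proposition}

\begin{proof}
Take a second family of alphabets $Z'_f$, with associated $Z'_\varphi$ and $p'_r(\xi)$. Let $\mathbb G(X,Y)$ be a series as in (\ref{E:adm}). Put
$$
\mc E(\mathbb G)=\prod_\varphi\Exp\Bigl[\frac{\mathbb G(Z_\varphi,Z'_\varphi)}{1-t}\Bigr]\Big|_{(T,t)\mapsto(T^{d(\varphi)},\,q^{-d(\varphi)})} .
$$
An orbit $\varphi$ has $d(\varphi)$ members in $\widehat\Gamma_r$ when $d(\varphi)$ divides $r$, and none otherwise. Hence
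\begin{equation}\label{E:logE}
\log\mc E(\mathbb G)=\sum_{r\ge1}\frac{q^r}{r}\cdot\frac1{q^r-1}\sum_{\xi\in\widehat\Gamma_r}\mathbb G^{r,\xi},
\end{equation}
where $\mathbb G^{r,\xi}$ is obtained from $\mathbb G$ by the substitution
$$
T\mapsto T^r,\quad t\mapsto q^{-r},\quad p_k[X]\mapsto p_{rk}(\xi),\quad p_k[Y]\mapsto p'_{rk}(\xi).
$$

We claim that $\mc E(\mathbb G)$ has coefficients in $R$. Since $\mc E$ turns sums into products, we may assume that $\mathbb G=T^it^js_\lambda[X]s_\nu[Y]$. We may also keep only finitely many polynomials $f$, and $N$ variables in each alphabet, with $N$ arbitrary.

Let $C$ be the free $\Z[z]$-module with basis $e_{a,h}$, where $a$ is a root of one of the chosen polynomials and $1\le h\le N$. Grade $C$ by the group $\overline\F_q^{\,\times}$, giving $e_{a,h}$ the degree $a$. Let $\mathsf F$ send $e_{a,h}$ to $e_{a^q,h}$, except that for one chosen root $a$ of each $f$ it sends $e_{a,h}$ to $z_{f,h}\,e_{a^q,h}$. For $a\in\Gamma_r$, the trace of $\mathsf F^r$ on the component of degree $a$ is $p_r(a)$. Define $C'$ in the same way from $Z'$, and extend scalars of both modules to $\Z[z,z']$.

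Apply Schur functors to form the free module $\mathbb S=\mathbb S_\lambda C\otimes\mathbb S_\nu C'$. It is graded by $\overline\F_q^{\,\times}$, and $\mathsf F$ maps the component $\mathbb S_a$ to $\mathbb S_{a^q}$.

Given $\xi\in\widehat\Gamma_r$, extend it to a character $\tilde\xi$ of $\overline\F_q^{\,\times}$. After extending scalars to $\C$, let $\tilde\xi$ act in degree $a$ as multiplication by $\tilde\xi(a)$. Only the degrees $a\in\Gamma_{rk}$ contribute to the trace of $(\tilde\xi\,\mathsf F^r)^k$ on $C$. Each contributes $\xi(a^{q^r+\cdots+q^{rk}})\,p_{rk}(a)$, and the argument of $\xi$ is the norm of $a$ to $\Gamma_r$. So this trace is $p_{rk}(\xi)$. The same holds for $C'$. Therefore
$$
\mathbb G^{r,\xi}=(T^iq^{-j})^r\,\tr(\tilde\xi\,\mathsf F^r\mid\mathbb S)
=(T^iq^{-j})^r\sum_{a\in\Gamma_r}\xi(a)\,\tr(\mathsf F^r\mid\mathbb S_a).
$$
Averaging over the $q^r-1$ characters $\xi$ leaves only the term $a=1$. Thus (\ref{E:logE}) becomes
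\begin{equation}\label{E:det}
\mc E(\mathbb G)=\det\bigl(1-q^{1-j}T^i\,\mathsf F\mid\mathbb S_1\bigr)^{-1}.
\end{equation}
The matrix of $\mathsf F$ on $\mathbb S_1$ has entries in $\Z[z,z']$, which proves the claim.

For $\mathbb G=XY$, formula (\ref{E:det}) gives
$$
\mc E(XY)=\prod_f\prod_{h,h'}\bigl(1-q^{d(f)}z_{f,h}\,z'_{f^*,h'}\bigr)^{-1}
=\sum_\mu q^{\|\mu\|}\prod_f s_{\mu(f)}[Z_f]\;s_{\mu(f)}[Z'_{f^*}],
$$
where the roots of $f^*$ are the inverses of the roots of $f$. Now let $\mathbb G$ be the series attached to $\mc O$ by (\ref{E:adm}), so that $\mc O_q\,\mc E(XY)=\mc E(\mathbb G)$. Compare the coefficients of the products of Schur functions in $Z'$. Since $q$ is a unit of $R$, we find that $\mc O_q\prod_fs_{\mu(f)}[Z_f]$ has coefficients in $R$ for every $\mu$.
\end{proof}

By Lemma \ref{L:adm}, the operator $\mc V_q$ is therefore an automorphism of the completion of $\Lambda_q$, and neither it nor its inverse lowers degrees. Its degree preserving part $\nabla_{\!q}$ is an automorphism of $\Lambda_q$. By (\ref{E:U}),
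\begin{equation}\label{E:nablaq}
\nabla_{\!q}\bH_\kappa=\epsilon_m^{-1}U_m(\kappa)\,\bH_\kappa\qquad\text{for $\kappa$ of size $m$.}
\end{equation}

\subsection{The universal ring.}

Let $\mc F$ be the polynomial ring over $R$ in indeterminates $E_{f,k}$ of degree $k\,d(f)$, for $f\in\Phi$ and $k\ge1$. Its elements can be evaluated at dual types, as in Section \ref{S:JM}. With $E_{f,0}=1$, put
$$
\Pi=\prod_f\prod_h\sum_{k\ge0}(-z_{f,h})^kE_{f,k},\qquad
\Psi=\mc V_q^{-1}\,\Pi=\sum_\mu\Psi_\mu\,\bQ_\mu .
$$
Write $\Pi_m$ and $\Psi_m$ for the parts of degree $m$ in $Z$.

The coefficients of $\Pi_m$ in the basis of products of monomial symmetric functions are, up to sign, all the monomials of degree $m$ in the $E_{f,k}$. By the properties of $\mc V_q^{\pm1}$ just proved, the $\Psi_\mu$ with $\|\mu\|\le m$ form an $R$-basis of the space $\mc F_{\le m}$ of polynomials of degree at most $m$. Moreover,
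\begin{equation}\label{E:PiPsi}
\Pi_m\equiv\nabla_{\!q}\Psi_m\quad\text{modulo terms with coefficients in }\mc F_{\le m-1}.
\end{equation}

For $G\in\Lambda_q$, let $G^+$ be the result of replacing $Z_{f_1}$ by $Z_{f_1}+1$. This substitution replaces every $Z_\varphi$ by $Z_\varphi+1$.

\begin{Lemma}\label{L:eval}
For every dual type $\kappa$, we have $\Psi(\kappa)=\bH_\kappa^+$.
\end{Lemma}

\begin{proof}
Apply (\ref{E:V}) in each alphabet $Z_\varphi$, and take logarithms as in (\ref{E:logE}):
\begin{align*}
\log\mc V_q\bH_\kappa^+
&=-\sum_r\frac1r\sum_{\xi\in\widehat\Gamma_r}p_r(\xi)\,B_{\kappa(\xi)}(T^r,q^{-r})\\
&=-\sum_r\frac1r\sum_{a\in\Gamma_r}p_r(a)\,\tau_r(a)
=-\sum_f\sum_k\frac1k\,p_k[Z_f]\,\tau_{kd(f)}(a_f).
\end{align*}
Here $a_f$ is a root of $f$. By (\ref{E:trace}), the last expression is $\log\Pi(\kappa)$.
\end{proof}

Put $\delta_m=(-1)^mT^{\binom{m+1}2}u^{-m}$. This is a unit of $\mc B$.

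\begin{Lemma}\label{L:triang}
There are elements $g_{\mu\nu}\in\mc B$ such that, on dual types of any size $n$,
$$
\Psi_\mu=\delta_{\|\mu\|}(T^n)\,K_{\mu(n)}+\sum_{\|\nu\|<\|\mu\|}g_{\mu\nu}(T^n)\,K_{\nu(n)}.
$$
\end{Lemma}

\begin{proof}
By Lemma \ref{L:eval} and (\ref{E:K}),
$$
\Psi=\epsilon_n^{-1}\sum_\nu K_{\nu(n)}\,\bQ_{\nu(n)}^+ .
$$
Fix $\nu$ such that $\nu(n)$ exists. Put $r=\|\nu\|$ and $\eta=\nu(f_1)$, and apply (\ref{E:pieri}) to $\lambda=\eta+(1^{n-r})$. The element $\bQ_\mu$ can occur in $\bQ^+_{\nu(n)}$ only if $\mu$ agrees with $\nu$ away from $f_1$ and $\rho=\mu(f_1)$ contains $\eta$. For such $\mu$, of size $m$, its coefficient in $\epsilon_n^{-1}\bQ^+_{\nu(n)}$ is
$$
(-1)^m\,T^{\binom{r+1}2-rn+\nn(\eta)-\nn(\rho)}\;
\qbin{n-r-\eta'_1}{\rho'_1-\eta'_1}\ \prod_{i\ge2}\qbin{\eta'_{i-1}-\eta'_i}{\rho'_i-\eta'_i}.
$$
We used $\nn(\lambda)=\binom{n-r}2+\nn(\eta)$ and $\binom{n-r}2-\binom n2=\binom{r+1}2-rn$.

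The first Gaussian coefficient is a polynomial in $T^{-n}$ over $\Q(T)$, whose value lies in $\Z[T^{\pm1}]$ for every integer $n$. So the displayed expression defines an element of $\mc B$. Finally, $r\le m$. Equality holds only for $\nu=\mu$, and then the expression equals $\delta_m(T^n)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:interp}, \ref{T:JM} and \ref{T:stable}]
Put $\mc K=\mc B\otimes_R\mc F$. Define $\bK_\mu\in\mc K$ recursively by
\begin{equation}\label{E:bK}
\Psi_\mu=\delta_{\|\mu\|}\,\bK_\mu+\sum_{\|\nu\|<\|\mu\|}g_{\mu\nu}\,\bK_\nu .
\end{equation}
The $\bK_\mu$ with $\|\mu\|\le m$ form a $\mc B$-basis of $\mc B\otimes\mc F_{\le m}$.

Evaluation at dual types of size $n$, with $u=T^n$, is a ring homomorphism. By Lemma \ref{L:triang} and induction on size, it sends $\bK_\mu$ to $K_{\mu(n)}$. Its image is therefore $\mc A_n$. So $\mc A_n$ is a ring, and it contains the $E_{f,k}$. Each basis element of $\mc A_n$ is $K_{\mu(n)}$ for some $\mu$ with $\|\mu\|\le n$. Hence it is a polynomial over $R$ of degree at most $n$ in the $E_{f,k}$. This proves Theorem \ref{T:JM} and the first part of Theorem \ref{T:interp}.

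For $T=q^\theta$, Lemma \ref{L:spec} shows that the numbers $K_\mu(\kappa)$ are the eigenvalues of the standard basis of $\mc H^\theta_n$. The eigenvalues determine the structure constants, which gives the rest of Theorem \ref{T:interp}.

Let $b^\nu_{\lambda\mu}$ be the structure constants of the basis $\bK_\mu$. They vanish when $\|\nu\|>\|\lambda\|+\|\mu\|$, because degree is a ring filtration. Suppose that $\|\lambda\|=m$, $\|\mu\|=m'$ and $\|\nu\|=m+m'$. By (\ref{E:bK}), $b^\nu_{\lambda\mu}$ is the coefficient of $\Psi_\nu$ in $\Psi_\lambda\Psi_\mu$, multiplied by $\delta_{m+m'}/(\delta_m\delta_{m'})=T^{mm'}$. It therefore lies in $R$. This proves Theorem \ref{T:stable}.
\end{proof}

\subsection{The associated graded ring.}

Pair $\mc A_m$ with the degree $m$ part of $\Lambda_q$ by $\langle K_\mu,\bQ_\nu\rangle=\delta_{\mu\nu}$. Then $\langle A,\bH_\kappa\rangle=\epsilon_m^{-1}A(\kappa)$. By (\ref{E:nablaq}),
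$$
\langle A,\nabla_{\!q}G\rangle=\epsilon_m^{-1}\langle U_mA,G\rangle
$$
for all $G$ of degree $m$. Since $\nabla_{\!q}$ is an automorphism of $\Lambda_q$, the element $U_m$ is a unit of $\mc A_m$.

Combine this with (\ref{E:PiPsi}) and (\ref{E:bK}), and note that $\epsilon_m^{-1}\delta_m=(T/u)^m$. We obtain, for $A\in\mc A_m$,
\begin{equation}\label{E:lead}
\langle A,\Pi_m\rangle\equiv(T/u)^m\,(U_mA)^\uparrow\quad\text{modulo terms of smaller size.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:gens}]
Let $m=k\,d(f)$. Consider the specialization that sets $Z_f=1$ and sets all other alphabets equal to $0$. It sends $\Pi_m$ to $(-1)^kE_{f,k}$. By (\ref{E:HL}), on the degree $m$ part it coincides with $(-1)^kT^{d(f)\binom k2}\langle S_{f,k},\,\cdot\,\rangle$. So (\ref{E:lead}) gives
$$
E_{f,k}\equiv T^{d(f)\binom k2}\,(T/u)^m\,H_{f,k}\quad\text{modulo terms of smaller size.}
$$
Thus the $H_{f,k}$ arise from the free generators $E_{f,k}$ of $\mc K$ by a triangular substitution with unit diagonal entries. Both assertions follow.
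\end{proof}

\begin{proof}[Proof of Theorem \ref{T:top}]
Define $A\cdot B\in\mc A_{m+m'}$ by $\ch(A\cdot B)=\ch(A)\ch(B)$. The bases $\tP_\lambda$ and $\tQ_\lambda$ are dual, so this product is dual to the coproduct $G\mapsto G[Z+Z']$ of $\Lambda_q$. Since $\Pi[Z+Z']=\Pi[Z]\,\Pi[Z']$, we have
$$
\langle A,\Pi_m\rangle\,\langle B,\Pi_{m'}\rangle=\langle A\cdot B,\Pi_{m+m'}\rangle .
$$
By (\ref{E:lead}), this gives $(U_mA)\circ(U_{m'}B)=U_{m+m'}(A\cdot B)$, which is (\ref{E:He}).

We turn to (\ref{E:schur}). Let $\lambda$, $\mu$, $\nu$ have sizes $m$, $m'$, $m+m'$. For large $n$, take symplectic forms $x,y$ on $V=\F_q^{2n}$ with stable type $\nu$. We must count the symplectic forms $w$ such that $(x,w)$ has stable type $\lambda$ and $(w,y)$ has stable type $\mu$.

Let $\pi$ be the projection of $V$ onto its quotient by the radical of $y-x$. Then $y=x+\pi^*\psi\pi$, with $\psi$ symplectic. On the dual $D$ of this quotient, consider the alternating forms
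$$
\alpha=\psi^{-1},\qquad\beta=\psi^{-1}+\pi x^{-1}\pi^* .
$$
The image of $yx^{-1}-1$ is $\pi^*D$. On it, $yx^{-1}$ acts as $1+\psi\pi x^{-1}\pi^*=\alpha^{-1}\beta$. Hence $(\alpha,\beta)$ is a pair of symplectic forms of type $\nu$.

For any $w$ that we count, the ranks of $w-x$ and $y-w$ add up to the rank of $y-x$. So the images of these two maps give a decomposition $D=D_1\oplus D_2$, with $\dim D_1=2m$, for which $\psi=\psi_1\oplus\psi_2$ and $w=x+\pi_1^*\psi_1\pi_1$. Here $\pi_1,\pi_2$ are the components of $\pi$. Conversely, every $\alpha$-nondegenerate subspace $D_1$ of dimension $2m$, together with its $\alpha$-orthogonal complement $D_2$, gives such an alternating form $w$.

Write $\alpha_{ij}$ and $\beta_{ij}$ for the blocks of $\alpha$ and $\beta$. The form $w$ is nondegenerate exactly when $\beta_{11}=\psi_1^{-1}+\pi_1x^{-1}\pi_1^*$ is. In that case, the argument above shows that the stable type of $(x,w)$ is the type of $(\alpha_{11},\beta_{11})$. Furthermore,
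$$
w^{-1}=x^{-1}-x^{-1}\pi_1^*\,\beta_{11}^{-1}\,\pi_1x^{-1},
\qquad\text{so}\qquad
\psi_2^{-1}+\pi_2w^{-1}\pi_2^*=\beta_{22}-\beta_{21}\beta_{11}^{-1}\beta_{12}.
$$
The right side is $\beta/D_1$, and $\psi_2^{-1}=\alpha/D_1$. Since $y=w+\pi_2^*\psi_2\pi_2$, the stable type of $(w,y)$ is the type of $(\alpha/D_1,\beta/D_1)$. This proves (\ref{E:schur}), with $W=D_1$.
\end{proof}

\subsection{Blocks.}

\begin{proof}[Proof of Theorem \ref{T:blocks}]
Put $T=q^2$, and let a bar denote reduction modulo the maximal ideal of $\mathfrak o$. The endomorphism ring of the permutation module is the commutative order $\mathfrak o\otimes\mc H^2_n$. So $\kappa$ and $\tilde\kappa$ belong to the same indecomposable summand exactly when the corresponding characters of this ring have the same reduction. By Theorem \ref{T:JM}, this means that
\begin{equation}\label{E:cong}
\overline{E_{f,k}(\kappa)}=\overline{E_{f,k}(\tilde\kappa)}\qquad\text{for all }f,k.
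\end{equation}

We first show that (\ref{E:cong}) holds if and only if the representations $\overline V_\kappa$ and $\overline V_{\tilde\kappa}$ of $I\rtimes\Z$ have the same composition factors. One direction is clear. For the other, let $r\ge1$, and let the image of $\sigma\in I$ in $\Gamma_r$ be a root of $f$. By (\ref{E:trace}), $\sigma J^r$ has the same characteristic polynomial as the $(r/d(f))$-th power of the operator that defines $E_{f,k}$. The coefficients of this polynomial are universal integer polynomials in the $E_{f,k}$. The image of $I\rtimes\Z$ in $GL(\overline V_\kappa\oplus\overline V_{\tilde\kappa})$ is finite, so each of its elements is of the form $\sigma J^r$ with $r\ge1$. Now the Brauer--Nesbitt theorem applies.

The group $I$ acts diagonally on $\overline V_\kappa$, and the reduction of a character $\xi$ depends only on its prime-to-$\ell$ part. Fix a regular $\varphi_0$ and $\xi_0\in\varphi_0$, and put $d_0=d(\varphi_0)$ and $q_0=q^{d_0}$. The sum of the eigenspaces for the members of $\varphi_0$ is induced from the $\xi_0$-eigenspace, which is a representation of $I\rtimes d_0\Z$. Hence the composition factors of $\overline V_\kappa$ determine, and are determined by, the characteristic polynomials of $J^{d_0}$ on these eigenspaces. For $\varphi_0$, this polynomial is the reduction of
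$$
\prod_{\varphi\to\varphi_0}\ \prod_{(i,j)\in\kappa(\varphi)}\bigl(z^{s}-q_0^{\,s(2j-i-1)}\bigr),\qquad s=d(\varphi)/d_0 .
$$

If $\varphi\ne\varphi_0$, then $s$ is the order of $q_0$ modulo a positive power of $\ell$. So $s=e\ell^c$ for some $c\ge0$, and each corresponding factor reduces to $(z^e-1)^{\ell^c}$. The reduced polynomial is therefore equivalent to two pieces of data. One is its degree, which gives condition 1. The other is the multiset of residues $2j-i-1$ modulo $e$ of the boxes of $\kappa(\varphi_0)$, up to adding complete sets of residues. We encode the latter as
$$
\varrho(v)=\sum_{(i,j)\in\kappa(\varphi_0)}v^{2j-i-1}\ \in\ \Z[v]/(1+v+\cdots+v^{e-1}).
$$

The box $(i,j)$ gives two boxes of $2\kappa(\varphi_0)$, whose ordinary contents are $2j-i-1$ and $2j-i$. Thus $(1+v)\varrho$ records the contents of $2\kappa(\varphi_0)$ modulo $e$, up to complete sets. This is equivalent to its $e$-core, by \cite[2.7.41]{JK}.

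Finally, $\varrho$ is determined by its values at the $e$-th roots of unity other than $1$. If $e$ is odd, it is thus determined by $(1+v)\varrho$. If $e$ is even, it is equivalent to the pair consisting of $(1+v)\varrho$ and
$$
\varrho(-1)=\sum_i(-1)^{i-1}\kappa(\varphi_0)_i,
$$
which is the number of columns of odd length. This gives conditions 2 and 3.
\end{proof}

\section{\textbf{Some explicit computations.}}

We begin with the analog of the formula of Jucys. Let $H_i=H_{f_1,n-i}(n)$ be the sum of the $K_\mu$ over the unipotent types with $i$ parts.

\begin{Proposition}
In $\mc A_n[z]$, for $n\geq 1$,
$$
\epsilon_n\det(1-zJ)=\sum_{i=1}^nH_i\;z^{n-i}(z-1)(z-T)\cdots(z-T^{i-1}).
$$
\end{Proposition}

\begin{proof}
In (\ref{E:K}), put $Z_{f_1}=1-z$ and set the other alphabets equal to $0$. Then $Z_\varphi=1-z^{d(\varphi)}$, and by (\ref{E:Hfacts}) $\bH_\kappa$ becomes $\det(1-zJ)$. Since $\tQ_\lambda[X;T]=\tH_\lambda[X;0,T]$, the same formula gives
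$\tQ_\lambda[z-1]=z^{n-\ell(\lambda)}\prod_{j=0}^{\ell(\lambda)-1}(z-T^j)$.
\end{proof}

\begin{Example}\label{X:two}
Let $n=2$. The types are the scalars $a$, the Jordan blocks with eigenvalue $a$, the split classes with eigenvalues $a\neq a'$, and the elliptic classes with eigenvalues $a,a^q$. Let $\xi\ne\xi'$ be characters of $\Gamma_1$, and let $\zeta\ne\zeta^q$ be a character of $\Gamma_2$. From $\tH_{(2)}=s_2+Ts_{11}$ and $\tH_{(1,1)}=s_2+ts_{11}$ we obtain the following values of $K_\mu(\kappa)$.
{\footnotesize
$$
\begin{array}{c|cccc}
\kappa&\text{scalar}&\text{Jordan}&\text{split}&\text{elliptic}\\ \hline
(2)\text{ at }\xi&\xi(a^2)&(T^2-1)\xi(a^2)&T(T+1)\xi(aa')&T(T-1)\xi(a^{q+1})\\
(1,1)\text{ at }\xi&\xi(a^2)&(T/q-1)\xi(a^2)&T(1+1/q)\xi(aa')&-T(1-1/q)\xi(a^{q+1})\\
\xi,\xi'&\xi\xi'(a)&(T-1)\xi\xi'(a)&T\bigl(\xi(a)\xi'(a')+\xi(a')\xi'(a)\bigr)&0\\
\zeta&\zeta(a)&-(T+1)\zeta(a)&0&-T\bigl(\zeta(a)+\zeta(a^q)\bigr)
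\end{array}
$$}
Let $q$ be odd. Write $N_\pm$ for the Jordan block with eigenvalue $\pm1$. Write $\Sigma_{\rm sp}$ and $\Sigma_{\rm ell}$ for the sums of the split and of the elliptic classes of determinant $1$. Checking the four rows gives
$$
N_+^2=(T^2-1)+\Bigl(\frac{T^2}q-2\Bigr)N_++\frac{T^2}q\,N_-+\frac{T(T-1)}q\,\Sigma_{\rm sp}+\frac{T(T+1)}q\,\Sigma_{\rm ell}.
$$
At $T=q$ this is the square of the class of transvections in $GL_2(q)$. At $T=q^2$ it is the corresponding product for symplectic forms on $\F_q^4$. Every coefficient is a polynomial in $b=T/q-1$ with nonnegative integer coefficients.
\end{Example}

\begin{Example}
Let $q$ be odd, and let $\ell$ be an odd prime dividing $q+1$. Consider the dual types $\kappa$ supported on characters of $\ell$-power order. For the trivial character we have $e=2$, and a partition with even rows has empty $2$-core. So all the corresponding $\chi^{2\kappa}$ lie in the principal block of $GL_{2n}(q)$.

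The number of odd columns in condition 3 of Theorem \ref{T:blocks} takes the values $n,n-2,n-4,\dots$. Hence the part of the permutation module lying in the principal block has exactly $\lfloor n/2\rfloor+1$ indecomposable summands. For $n=2$, the two summands can be seen in the table: $N_+$ acts on them with eigenvalues congruent to $q^4-1\equiv0$ and to $q-1\equiv-2$.
\end{Example}

\end{document}
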